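\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\renewcommand{\AA}{\mathscr A}
\newcommand{\BB}{\mathscr B}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\KK}{\mathcal K}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\under}{\backslash}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Fell Bundles, Imprimitivity Isomorphisms, and Pro-$p$ Groups}
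\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Symmetric Action theorem of Kaliszewski, Muhly, Quigg and Williams attaches a Morita equivalence to commuting free and proper actions of locally compact groups $G$ and $H$ on a Fell bundle. We determine when it can be sharpened to an isomorphism. The two crossed products, tensored with $\KK(L^2(H))$ and $\KK(L^2(G))$ respectively, are always isomorphic to the crossed product by $G\times H$ if and only if $G\times H$ is trivial or is not virtually pro-$p$ for any prime $p$. We also give a condition on stabilizers under which no tensor factors are needed. An appendix supplies the topology, including a Borsuk--Ulam theorem for pro-$p$ groups.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the gap between Morita equivalence and isomorphism in imprimitivity theorems. We start from the Symmetric Action theorem of Kaliszewski, Muhly, Quigg and Williams \cite{kmqw}, and we find exactly the groups for which its $C^*$-algebraic conclusion can be replaced by an isomorphism. The answer turns out to be arithmetic.

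The classical imprimitivity theorems can be stated as isomorphisms. The Stone--von Neumann theorem identifies $C_0(G)\rtimes G$ with $\KK(L^2(G))$, and Green \cite{green80} gave Mackey's theorem the form $C_0(G/H)\rtimes G\cong C^*(H)\otimes\KK(L^2(G/H))$. Once transitivity is given up, one usually settles for a Morita equivalence. This is so in Raeburn's symmetric imprimitivity theorem \cite{raeburn}, and in the following extension of it, which rests on the equivalence theorem of \cite{mw}.

\begin{thm}[{\cite[Theorem~3.1 and Corollary~3.8]{kmqw}}]\label{source}
Given commuting free and proper actions of $G$ on the left and $H$ on the right of a Fell bundle $\AA\to\XX$, the bundle $\AA$ is an equivalence between $\AA/H\rtimes G$ and $H\ltimes G\under\AA$. Consequently $\Gamma_c(\AA)$ completes to an imprimitivity bimodule $\mathsf X$ between
\[
P=C^*(\AA/H)\rtimes G\quad\text{and}\quad Q=C^*(G\under\AA)\rtimes H.
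\]
\end{thm}

Later work has widened the setting. Hall, Kaliszewski, Quigg and Williams \cite{hkqw} treat principal actions of groupoids, Duwenig and Li \cite{dl} treat self-similar actions, and Buss and Echterhoff \cite{be} treat weakly proper actions on $C^*$-algebras. These imprimitivity theorems again conclude with a Morita equivalence.

To see what a stronger conclusion should look like, let $G$ and $H$ act by translation on a product $\AA=\BB\times G\times H$. The Stone--von Neumann theorem then gives
\begin{equation}\label{formula}
P\otimes\KK(L^2(H))\cong C^*(\AA)\rtimes(G\times H)\cong Q\otimes\KK(L^2(G)).
\end{equation}
We ask whether \eqref{formula} holds for all actions. The question has content already when $H$ is trivial and $\AA$ is the trivial line bundle over a space $Z$, where it reads
\begin{equation}\label{green}
C_0(Z)\rtimes G\cong C_0(G\under Z)\otimes\KK(L^2(G)).
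\end{equation}
Green \cite{green77} showed that the left side is the algebra of a continuous field of Hilbert spaces. By the work of Dixmier and Douady \cite{dd}, \eqref{green} therefore holds if $G$ is infinite and $G\under Z$ is finite dimensional. Over infinite-dimensional spaces, however, a field with infinite-dimensional fibres can be nontrivial \cite{dd}; see also \cite{hrw}.

By the Brown--Green--Rieffel theorem \cite{bgr}, the issue for infinite groups is the stability of crossed products. Stability was proved for foliation algebras by Hilsum and Skandalis \cite{hs}. Under hypotheses of finite Rokhlin dimension it is known for flows \cite{hsww}, for compact groups \cite{ghs}, and for residually compact groups \cite{cfw}.

Our main result, Theorem~\ref{main}, has no hypothesis on the actions beyond those of Theorem~\ref{source}. It says that \eqref{formula} holds for all actions of $G$ and $H$ if and only if $G\times H$ is trivial or is not virtually pro-$p$ for any prime $p$. Thus \eqref{green} is always true for noncompact groups, for compact groups that are not totally disconnected, and for $\Z_2\times\Z_3$, where $\Z_p$ denotes the $p$-adic integers. It is false for some free action of $\Z_p$ on a compact metrizable space.

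Our second result, Theorem~\ref{direct}, removes the tensor factors. It gives a condition on the actions of $G$ on $\XX^{(0)}/H$ and of $H$ on $G\under\XX^{(0)}$, which need be neither free nor proper, under which $\mathsf X$ is the bimodule of an isomorphism $P\cong Q$.

Both results come down to one question about a profinite group acting on a compact space: is there a continuous complex function that is constant on no orbit? We study this in the appendix. For the positive answer we use equivariant self-maps of spheres of degree zero. This method is taken from Avvakumov, Karasev and Skopenkov \cite{aks}, who used it for free actions of symmetric groups to extend a theorem of \"Ozaydin, and it has roots in Bartsch's work \cite{bartsch93}. Congruences due to Dress \cite{dress} let us allow isotropy. For the negative answer we use Carlsson's solution of the Segal conjecture \cite{carlsson}. Bartsch \cite{bartsch92} used it to prove Borsuk--Ulam theorems for finite $p$-groups. The new point is to build a single compact space that works for all finite quotients of a pro-$p$ group. Infinite products of free spaces of finite quotients also appear, for a different Borsuk--Ulam problem, in \cite{cd}.

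We should also say what is not done here. Our isomorphisms are between $C^*$-algebras rather than bundles, and they are not canonical. Moreover, while Theorem~\ref{main} is a complete classification, Theorem~\ref{direct} is only a sufficient condition for an individual action. We show that its condition on stabilizers is sharp for Lie groups and almost connected groups (Proposition~\ref{sharp}). We do not settle its sharpness for groups such as $\mathbf Q_p$.

\section{Preliminaries}

Our conventions are those of \cite{kmqw}. Groups, groupoids and the spaces on which they act are second countable, locally compact and Hausdorff. Fell bundles are separable, saturated and upper semicontinuous. A group acts on a Fell bundle by automorphisms that leave the Haar system of the base invariant, and freeness and properness refer to the action on the base. Crossed products are full. In the situation of Theorem~\ref{source} we keep the letters $P$, $Q$ and $\mathsf X$, and we put
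\[
Z=\XX^{(0)}\quad\text{and}\quad R=C^*(\AA)\rtimes(G\times H),
\]
where $(s,h)\cdot a=s\cdot a\cdot h\inv$.

The identity component of $G$ is $G_0$. A \emph{pro-$p$ group} is an inverse limit of finite $p$-groups, the trivial group included. A group is \emph{virtually pro-$p$} if it is compact and has an open pro-$p$ subgroup. In particular, a finite group is virtually pro-$p$ for every $p$.

\begin{lem}\label{morita}
The algebra $R$ is Morita equivalent to $P$ and to $Q$.
\end{lem}

\begin{proof}
Regard $H$ as a space, and let $G\times H$ and $H$ act on $\AA\times H\to\XX\times H$ by
\[
(s,k)\cdot(a,l)=(s\cdot a\cdot k\inv,kl)\quad\text{and}\quad(a,l)\cdot h=(a,lh).
\]
These actions commute. The second is free and proper, with orbit bundle $\AA$. The automorphism $(a,l)\mapsto(a\cdot l,l)$ turns the first into the product of the action of $G$ on $\AA$ and translation on $H$. So the first is free and proper, and its orbit bundle is $G\under\AA$ with the given action of $H$. Theorem~\ref{source} now shows that $R$ is Morita equivalent to $Q$, and hence to $P$.
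\end{proof}

We use the Brown--Green--Rieffel theorem in the following form \cite[Theorem~3.4]{bgr}. If $A$ and $B$ are separable and stable, then every $A$--$B$ imprimitivity bimodule is \emph{implemented} by an isomorphism $\theta:A\to B$. This means that it is isomorphic to the Hilbert module $B$, with $A$ acting through $\theta$.

Call a positive element $b$ of a $C^*$-algebra $A$ \emph{movable} if for all $a\in A$ and $\eps>0$ there is $x\in A$ with
\[
\|x^*x-b\|<\eps\quad\text{and}\quad\|ax\|<\eps.
\]
Taking $a=(\sum a_i^*a_i)^{1/2}$, we can then arrange that $\|a_ix\|<\eps$ for finitely many given elements $a_i$.

\begin{lem}\label{movable}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}
\item The movable elements form a closed convex cone.
\item $A$ is stable if and only if every positive element is movable.
\item If $B$ is stable and there is a nondegenerate homomorphism $\pi:B\to M(A)$, then $A$ is stable.
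\end{enumerate}
\end{lem}

\begin{proof}
In (i) only sums need comment. Choose $x_1$ for $b_1$, then choose $x_2$ for $b_2$ so that $x_1^*x_2$ is small as well, and use $x_1+x_2$.

The Hjelmborg--R{\o}rdam criterion \cite{hr}, as stated in \cite[Lemma~7.1]{hsww}, says that $A$ is stable if for all $b\ge0$ and $\eps>0$ there is $x$ with $\|x^*x-b\|<\eps$ and $\|x^2\|<\eps$. If $b$ is movable, we take $a=b$ in the definition and get
\[
\|x^2\|^2=\|x^*(x^*x)x\|\le\eps\|x\|+\eps\|x\|^2.
\]
This proves the ``if'' part of (ii).

If $B$ is stable, then $M(B)$ contains isometries $s_n$ with $ds_n\to0$ for all $d\in B$. In the situation of (iii), nondegeneracy gives $a\pi(s_n)\to0$ for all $a\in A$. The elements $\pi(s_n)b^{1/2}$ therefore show that each $b\ge0$ is movable. This proves (iii), and taking $\pi$ to be the identity completes (ii).
\end{proof}

\begin{lem}\label{transfer}
Let $G$ act on a Fell bundle $\BB\to\YY$. If $C_0(\YY^{(0)})\rtimes G$ is stable, then so is $C^*(\BB)\rtimes G$.
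\end{lem}

\begin{proof}
For $\phi\in C_b(\YY^{(0)})$ and $f\in\Gamma_c(\BB)$ put $(\phi f)(y)=\phi(r(y))f(y)$. Then $(\phi f)^**g=f^**(\bar\phi g)$. With $\psi=(\|\phi\|^2-|\phi|^2)^{1/2}$ this gives
\[
\|\phi\|^2f^**f-(\phi f)^**(\phi f)=(\psi f)^**(\psi f)\ge0.
\]
So we obtain a homomorphism $C_0(\YY^{(0)})\to M(C^*(\BB))$, which is clearly nondegenerate and equivariant. It induces a nondegenerate homomorphism $C_0(\YY^{(0)})\rtimes G\to M(C^*(\BB)\rtimes G)$, and Lemma~\ref{movable} applies.
\end{proof}

\section{The Symmetric Isomorphism theorem}

We now state the two strengthenings of Theorem~\ref{source}. The topological results used in their proofs are Proposition~\ref{functions} and Theorem~\ref{borsuk} of the appendix.

\begin{thm}\label{main}
For locally compact groups $G$ and $H$ the following are equivalent:
\begin{enumerate}
\item for all commuting free and proper actions of $G$ on the left and $H$ on the right of a Fell bundle $\AA$ over a groupoid,
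\begin{align*}
\bigl(C^*(\AA/H)\rtimes G\bigr)\otimes\KK(L^2(H))
&\cong C^*(\AA)\rtimes(G\times H)\\
&\cong\bigl(C^*(G\under\AA)\rtimes H\bigr)\otimes\KK(L^2(G));
\end{align*}
\item these isomorphisms exist whenever $\AA$ is the trivial line bundle over a space;
\item either $G\times H$ is trivial, or there is no prime $p$ for which $G\times H$ is virtually pro-$p$.
\end{enumerate}
\end{thm}

To dispense with the tensor factors we must assume something about the actions. Indeed, if $G$ is trivial and $H$ acts on itself, then $P=\C$ and $Q=\KK(L^2(H))$.

\begin{defn}\label{mobile}
A closed subgroup $L$ of $G$ is \emph{primary} if there are a prime $p$, an open subgroup $O$ of $G$, and a closed normal subgroup $N$ of $O$ such that $N\subset L$ and $O/N$ is a pro-$p$ group. A $G$-space $Y$ is \emph{mobile} if at least one of the following holds:
\begin{itemize}
\item[(a)] for each compact $\Omega\subset Y$ there is $s\in G$ with $s\cdot\Omega\cap\Omega=\emptyset$;
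\item[(b)] no stabilizer is open, and each point with a primary stabilizer has a neighborhood of finite covering dimension.
\end{itemize}
\end{defn}

Open subgroups are primary, and primary subgroups contain $G_0$. So $Y$ is mobile, whatever its dimension, if no stabilizer is primary. This is the case if $G_0$ has no fixed point. It is also the case if the action is free and $G$ has no open pro-$p$ subgroup for any $p$.

\begin{thm}\label{direct}
In the situation of Theorem~\ref{source}, suppose that the $G$-space $\XX^{(0)}/H$ and the $H$-space $G\under\XX^{(0)}$ are mobile. Then $\mathsf X$ is implemented by an isomorphism
\[
C^*(\AA/H)\rtimes G\cong C^*(G\under\AA)\rtimes H.
\]
This isomorphism descends to an isomorphism $C^*_r(\AA/H\rtimes G)\cong C^*_r(H\ltimes G\under\AA)$.
\end{thm}

The positive assertions of both theorems rest on the following result.

\begin{prop}\label{stable}
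If $Y$ is a mobile $G$-space, then $C_0(Y)\rtimes G$ is stable.
\end{prop}

\begin{proof}
Put $A=C_0(Y)\rtimes G$. We regard $C_b(Y)$ as a subalgebra of $M(A)$. We write $u_s$ for the canonical unitaries and $\alpha_s(\phi)=u_s\phi u_s^*$ for the translation action. By Lemma~\ref{movable} it suffices to show that $c^*c$ is movable for each $c\in A$. We divide the argument into four steps.

\begin{step}
Suppose that (a) holds, and let $a,c\in A$. Choose $\psi\in C_c(Y)$ with $0\le\psi\le1$ such that $a\psi$ is close to $a$ and $\psi c$ is close to $c$. Choose $s$ that moves $\supp\psi$ off itself. Then $x=u_s\psi c$ satisfies $x^*x=c^*\psi^2c$ and $a\psi x=0$. So $c^*c$ is movable. From now on we assume (b).
\end{step}

\begin{step}
Let $F$ be the set of points fixed by $G_0$. It is closed and $G$-invariant. Let $\mathcal C$ be the set of $\phi\in C_0(Y)_+$ such that $c^*\phi c$ is movable for all $c\in A$. This is a closed convex cone, and it is closed under multiplication by $C_b(Y)_+$. We claim that
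\begin{equation}\label{cone}
\mathcal C\supset\{\phi\in C_0(Y)_+:\phi|_F=0\}.
\end{equation}

Let $y\notin F$. The one-parameter subgroups of $G$ generate a dense subgroup of $G_0$ \cite[Chapter~4]{hm:prolie}, so some one-parameter subgroup $\gamma:\R\to G$ moves $y$. Consider the real functions $f\in C_0(Y)$ for which $t\mapsto\alpha_{\gamma(t)}(f)$ is differentiable in norm, and write $f'$ for the derivative at $0$. These functions form a dense subspace of $C_0(Y,\R)$ that is invariant under $\gamma(\R)$. If $f'(y)=0$ for all of them, then all of them are constant on $\gamma(\R)\cdot y$, which is impossible. So fix $f$ with $f'(y)\ne0$, and put $g_n=f'e^{inf}$.

For $k\in C^1_c(\R)$ let $u(k)=\int k(t)u_{\gamma(t)}\,dt$. For $k,l\in C_c^1(\R)$ we have
\[
u(k)g_nu(l)=\int\Bigl(\int k(s)l(t-s)\alpha_{\gamma(s)}(g_n)\,ds\Bigr)u_{\gamma(t)}\,dt.
\]
Since $in\,\alpha_{\gamma(s)}(g_n)$ is the derivative of $\alpha_{\gamma(s)}(e^{inf})$, integration by parts gives
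\[
\|u(k)g_nu(l)\|\le\frac{\|k'\|_1\|l\|_1+\|k\|_1\|l'\|_1}{n}.
\]
The $g_n$ are uniformly bounded, and any $a,c\in A$ can be approximated by elements $au(k)$ and $u(l)c$. Hence $ag_nc\to0$. As $(g_nc)^*(g_nc)=c^*(f')^2c$, we conclude that $(f')^2\in\mathcal C$.

Thus for each $\phi\in C_c(Y\setminus F)_+$ there is a finite sum $\chi\in\mathcal C$ that is strictly positive on $\supp\phi$. Then $\phi=(\phi/\chi)\chi\in\mathcal C$. Taking limits gives \eqref{cone}.
\end{step}

\begin{step}
Next we find a profinite subgroup $D$ of $G$ such that $DG_0$ is open. By the Gleason--Yamabe theorem \cite{mz}, there are an open subgroup $G_1$ with $G_1/G_0$ compact and a compact normal subgroup $M$ of $G_1$ with $G_1/M$ a Lie group. The group $G_1/MG_0$ is both profinite and Lie, hence finite. So $MG_0$ is open. By Lee's supplement theorem \cite[Theorem~9.41]{hm:compact}, the compact group $M$ has a profinite subgroup $D$ with $M=DM_0$. Then $DG_0=MG_0$.

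Let $V$ be any open subgroup of $D$. Then $O=VG_0$ is closed and of finite index in $DG_0$, so it is open in $G$. Let $y\in F$, and let $N$ be the kernel of the action of $O$ on $O\cdot y=V\cdot y$. Then $G_0\subset N$, so $O/N\cong V/(V\cap N)$. If this is a pro-$p$ group for some $p$, then the stabilizer of $y$ is primary, and so $y$ has a finite-dimensional neighborhood. Moreover $V\cdot y$ is infinite, since otherwise the open subgroup $V_yG_0$ would fix $y$.

Proposition~\ref{functions} therefore shows that each compact $V$-invariant subset of $F$ carries a continuous complex function that is constant on no $V$-orbit.
\end{step}

\begin{step}
Let $a,c\in A$ be contractions and let $\eps>0$. Choose an open subgroup $V$ of $D$ so small that the projection $q=\int_Vu_v\,dv$ satisfies $\|a-aq\|<\eps$ and $\|c-qc\|<\eps$. Here Haar measure on $V$ has mass one. Put $E(\phi)=\int_V\alpha_v(\phi)\,dv$, so that $q\phi q=E(\phi)q$. Choose a $V$-invariant $\psi\in C_c(Y)$ with $0\le\psi\le1$ and $\|c-\psi c\|<\eps$.

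By Step~3 and Tietze's theorem, some $f\in C_c(Y)$ is constant on no $V$-orbit in $\Omega=F\cap\supp\psi$. Subtracting $E(f)$, we may assume that $E(f)=0$. There is $\eta>0$ such that $h=E(|f|^2)$ is at least $\eta$ on $\Omega$. Put
\[
g=\frac{\psi^{1/2}f}{\max(h,\eta)^{1/2}}\quad\text{and}\quad\rho=\psi-E(|g|^2).
\]
Then $E(g)=0$, and $\rho$ is nonnegative and vanishes on $F$.

Let $c_1=qc$ and $x_1=gc_1$. We have
\[
x_1^*x_1=c_1^*E(|g|^2)c_1\quad\text{and}\quad qx_1=0.
\]
Hence $\|x_1\|\le1$ and $\|ax_1\|<\eps$. By \eqref{cone} there is $x_2\in A$ such that each of $\|x_2^*x_2-c_1^*\rho c_1\|$, $\|ax_2\|$ and $\|x_1^*x_2\|$ is less than $\eps$. The sum $x=x_1+x_2$ satisfies $\|ax\|<2\eps$ and
\[
\|x^*x-c^*c\|\le\|x^*x-c_1^*\psi c_1\|+\|c_1^*\psi c_1-c^*c\|<6\eps.
\]
So $c^*c$ is movable.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{direct}]
By Proposition~\ref{stable} and Lemma~\ref{transfer}, the separable algebras $P$ and $Q$ are stable. So $\mathsf X$ is implemented by an isomorphism $\theta$. The Rieffel correspondence of $\mathsf X$ is then $I\mapsto\theta(I)$. By the theorem of Sims and Williams \cite{sw}, the Rieffel correspondence of a Fell-bundle equivalence matches the kernels of the quotient maps onto the reduced algebras. Hence $\theta$ descends.
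\end{proof}

We turn to the counterexamples needed for Theorem~\ref{main}.

\begin{prop}\label{unstable}
Let $O$ be an open subgroup of finite index in $G$, and let $N$ be a closed normal subgroup of $O$ such that $O/N$ is pro-$p$. For each $m\ge1$ there is a compact $G$-space $Y$, all of whose stabilizers are conjugate to $N$, such that $M_m(C(Y)\rtimes G)$ is not stable.
\end{prop}

\begin{proof}
Put $U=O/N$ and $n=m[G:O]$. Theorem~\ref{borsuk} gives a compact free $U$-space $Y_0$ such that every continuous map $Y_0\to\C^n$ is constant on some orbit. Let $Y=G\times_OY_0$.

The characteristic functions of the translates of $Y_0$ are $[G:O]$ unitarily equivalent projections with sum $1$ in $M(C(Y)\rtimes G)$. By Green's imprimitivity theorem \cite{green78}, the corner belonging to $Y_0$ is $C(Y_0)\rtimes O$. So $M_m(C(Y)\rtimes G)\cong M_n(C(Y_0)\rtimes O)$. This algebra has the quotient $M_n(B)$, where $B=C(Y_0)\rtimes U$, and it suffices to show that $M_n(B)$ is not stable.

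Suppose that it is. Let $q=\int_Uu_v\,dv\in B$, and let $E$ denote averaging over $U$. Since $e_{11}\otimes q$ is movable, there is a matrix $x=(x_{ij})$ with
\[
\|x^*x-e_{11}\otimes q\|<\tfrac12\quad\text{and}\quad\|(1_n\otimes q)x\|<\tfrac12.
\]
The elements $x_i=(1-q)x_{i1}q$ then satisfy $\|\sum_ix_i^*x_i-q\|<\frac34$.

Now $C(Y_0)q$ is dense in $Bq$, and $(1-q)fq=(f-E(f))q$. Approximating the $x_i$, we find $f_1,\dots,f_n\in C(Y_0)$ with
\[
E(f_i)=0\quad\text{and}\quad\Bigl\|E\Bigl(\sum_i|f_i|^2\Bigr)q-q\Bigr\|<1.
\]
The homomorphism $\phi\mapsto\phi q$ from $C(U\under Y_0)$ to $B$ is injective, so $E(\sum_i|f_i|^2)$ vanishes nowhere. Thus on each orbit the map $(f_1,\dots,f_n)$ has mean zero without being identically zero. It is therefore constant on no orbit, contrary to the choice of $Y_0$.
\end{proof}

\begin{lem}\label{bad}
Let $G$ be nontrivial and virtually pro-$p$. For each $m\ge1$ there is a compact free $G$-space $Y$ such that
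\[
M_m(C(Y)\rtimes G)\not\cong M_m(C(G\under Y))\otimes\KK(L^2(G)).
\]
\end{lem}

\begin{proof}
If $G$ is infinite, the right side is stable, and we apply Proposition~\ref{unstable} with $N$ trivial.

If $G$ is finite, choose a subgroup $L$ of prime order $\ell$. Put $k=m[G:L]$ and $d=k^2\ell(\ell-1)$. Let $L$ act freely by scalars on $S^{2d+1}$, and let $Y=G\times_LS^{2d+1}$. Then $G\under Y$ is a lens space. Its canonical line bundle $\lambda$ has a first Chern class $x$ with $x^d\ne0$ in mod $\ell$ cohomology.

Put $\xi=\bigoplus_{j=0}^{\ell-1}\lambda^{\otimes j}$. Then $M_m(C(Y)\rtimes G)$ is the section algebra of $\End(\xi^{\oplus k})$. Since $\xi\otimes\bar\xi\cong\xi^{\oplus\ell}$, the total mod $\ell$ Chern class of this endomorphism bundle is
\[
\prod_{j=0}^{\ell-1}(1+jx)^{k^2\ell}=(1-x^{\ell-1})^{k^2\ell}.
\]
Its top term is $\pm x^d\ne0$, so the bundle is nontrivial. An isomorphism with $C(G\under Y,M_{k\ell})$ would identify it with the pull-back of a trivial bundle along a homeomorphism of $G\under Y$, which is impossible.
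\end{proof}

\begin{lem}\label{finite}
Suppose that $G$ is not virtually pro-$p$ for any $p$. Then every proper $G$-space with finite stabilizers is mobile.
\end{lem}

\begin{proof}
If $G$ is not compact, properness gives (a). Let $G$ be compact, and suppose that some finite subgroup is primary, with $O$ and $N$ as in Definition~\ref{mobile}. Then $N$ is finite, so $O$ is profinite. Hence $O$ has an open subgroup that meets $N$ trivially. This subgroup embeds in $O/N$, so it is pro-$p$, a contradiction. Thus no stabilizer is primary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K=G\times H$. Clearly (i) implies (ii).

Suppose that (iii) fails, so that $K$ is nontrivial and virtually pro-$p$. If $G$ and $H$ are both infinite, Proposition~\ref{unstable} gives a compact free $K$-space $Z$ for which $R=C(Z)\rtimes K$ is not stable. The other two algebras in \eqref{formula} are stable, so (ii) fails.

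Otherwise we may assume, by symmetry, that $H$ is finite and $G$ is nontrivial. Take $Y$ from Lemma~\ref{bad} with $m=|H|$, and let $Z=Y\times H$. Then
\[
P\otimes\KK(L^2(H))\cong M_m(C(Y)\rtimes G)\quad\text{and}\quad Q\cong M_m(C(G\under Y)),
\]
so (ii) fails again.

Finally, assume (iii). If $K$ is trivial there is nothing to prove. Otherwise, by Lemma~\ref{morita} and the Brown--Green--Rieffel theorem, it suffices to show that the three algebras in \eqref{formula} are stable.

We first check that $Z$ is a mobile $K$-space. If $K$ is not compact, then one of $G$ and $H$ is noncompact and acts properly on $Z$, so (a) holds. Let $K$ be compact, and suppose that some stabilizer is primary, with $O$ and $N$ as in Definition~\ref{mobile}. Since $G$ and $H$ act freely, $N$ meets each of them trivially. So $O\cap G$ and $O\cap H$ embed in the pro-$p$ group $O/N$. Their product is then an open pro-$p$ subgroup of $K$, contrary to (iii). Hence $Z$ is mobile, and $R$ is stable by Proposition~\ref{stable} and Lemma~\ref{transfer}.

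If $H$ is infinite, then $P\otimes\KK(L^2(H))$ is stable. If $H$ is finite, then $G$ is not virtually pro-$p$ for any $p$, and it acts properly on $Z/H$ with finite stabilizers. So $Z/H$ is mobile by Lemma~\ref{finite}, and $P$ itself is stable. The same argument applies to $Q\otimes\KK(L^2(G))$.
\end{proof}

\begin{rem*}
If both groups are infinite, then the outer terms of \eqref{formula} are always isomorphic by \cite{bgr}, and the content of the theorem concerns $R$. If one of the groups is finite, the proof shows that (iii) is already necessary for the outer terms to be always isomorphic.
\end{rem*}

Taking $H$ trivial, we obtain the sharp form of the one-sided Morita equivalence \cite[Corollary~3.9]{kmqw}.

\begin{cor}
If $G$ is not virtually pro-$p$ for any $p$, then
\[
C^*(\AA)\rtimes G\cong C^*(G\under\AA)\otimes\KK(L^2(G))
\]
for every free and proper action of $G$ on a Fell bundle $\AA$. For every other nontrivial group, \eqref{green} fails for some free action on a compact metrizable space.
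\end{cor}

There is also a classification without tensor factors.

\begin{cor}
For locally compact groups $G$ and $H$ the following are equivalent:
\begin{enumerate}
\item $C^*(\AA/H)\rtimes G\cong C^*(G\under\AA)\rtimes H$ whenever $G\times H$ acts freely and properly on a Fell bundle $\AA$;
\item either both groups are trivial, or neither is virtually pro-$p$ for any $p$.
\end{enumerate}
\end{cor}

\begin{proof}
If $G\times H$ acts freely and properly, then so do $G$ on $Z/H$ and $H$ on $G\under Z$. So (ii) implies (i) by Lemma~\ref{finite} and Theorem~\ref{direct}.

Suppose that (ii) fails, say with $G$ virtually pro-$p$. Let $Y$ be a point if $G$ is trivial, and otherwise take $Y$ from Lemma~\ref{bad} with $m=1$. For $Z=Y\times H$ we have $P=C(Y)\rtimes G$ and $Q\cong C(G\under Y)\otimes\KK(L^2(H))$. If $P\cong Q$, then a comparison of irreducible representations gives $\dim L^2(G)=\dim L^2(H)$. So either both groups are trivial, or we contradict the choice of $Y$.
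\end{proof}

\subsection*{Special case: Lie groups and almost connected groups}

Conjugates and closed subgroups of a nonprimary subgroup are nonprimary. Thus, if $L$ is not primary, every $G$-space whose stabilizers are conjugate to subgroups of $L$ is mobile. For the following groups, which include all compact groups and all discrete groups, no primary subgroup can be admitted in this way in Theorem~\ref{direct}.

\begin{prop}\label{sharp}
Suppose that $G$ is a Lie group or that $G/G_0$ is compact, and let $L$ be a primary subgroup. Then there are a group $H$ and commuting free and proper actions of $G$ and $H$ on a space $Z$ such that
\begin{enumerate}
\item each stabilizer of $G$ on $Z/H$ is conjugate to a subgroup of $L$;
\item no stabilizer of $H$ on $G\under Z$ is primary;
\item $C_0(Z/H)\rtimes G\not\cong C_0(G\under Z)\rtimes H$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find a compact $G$-space $Y$, with stabilizers as in (i), such that $C(Y)\rtimes G$ is not stable. If $G/G_0$ is compact, then open subgroups have finite index, and Proposition~\ref{unstable} applies.

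If $G$ is a Lie group, put $\Lambda=G/G_0$. For each $\gamma\ne e$ in $\Lambda$, consider the maps $c:\Lambda\to\{0,1,2\}$ with $c(\eta\gamma)\ne c(\eta)$ for all $\eta$. Under left translation they form a nonempty compact $\Lambda$-space in which $\gamma$ fixes no point. Let $Y$ be the product of these spaces. Its stabilizers in $G$ equal $G_0\subset L$, and $C(Y)\rtimes G$ has the unital quotient $C(Y)\rtimes\Lambda$.

Now let $H=G\times\T$ and $Z=Y\times G\times\T$. Let $G$ act diagonally on the first two factors, and let $H$ act by right translation on the last two. Then $Z/H=Y$. The subgroup $\T\subset H_0$ acts freely on $G\under Z$, which gives (ii). By Proposition~\ref{stable} the right side of (iii) is stable, while the left side is not.
\end{proof}

\section{Raeburn's theorem as an isomorphism}

Specializing to $C^*$-bundles, we obtain the following sharpening of \cite[Theorem~1.1]{raeburn}.

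\begin{cor}
Let $G$ and $H$ have commuting free and proper actions on the left and right of a space $Z$, and commuting actions on a separable $C^*$-algebra $B$.
\begin{enumerate}
\item If $Z/H$ and $G\under Z$ are mobile, then $\ind_H^ZB\rtimes G\cong\ind_G^ZB\rtimes H$.
\item If $G\times H$ is not virtually pro-$p$ for any $p$, then $C_0(Z,B)\rtimes(G\times H)$ is isomorphic to both
\[
(\ind_H^ZB\rtimes G)\otimes\KK(L^2(H))\quad\text{and}\quad(\ind_G^ZB\rtimes H)\otimes\KK(L^2(G)).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Give $\AA=B\times Z$ the diagonal actions. As shown in the proof of \cite[Corollary~4.1]{kmqw}, the algebras $C^*(\AA/H)$ and $C^*(G\under\AA)$ are equivariantly isomorphic to the two induced algebras. Apply Theorems~\ref{direct} and~\ref{main}.
\end{proof}

For example, let $G$ and $H$ be closed subgroups of a locally compact group $Z$. Then (i) applies as soon as no conjugate of $G_0$ lies in $H$ and no conjugate of $H_0$ lies in $G$.

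\appendix
\section{Equivariant constructions}

This appendix contains the topological results used above. It does not depend on the rest of the paper. All maps are continuous.

\subsection{Self-maps of spheres}

Let $\Gamma$ be a finite group. Let $W(\Gamma)$ be the space of functions $\Gamma\to\C$ with sum zero, on which $\Gamma$ acts by left translation, and let $S$ be its unit sphere. For each proper subgroup $L$ the fixed set $S^L$ is a sphere of odd dimension.

Write $O^p(\Gamma)$ for the subgroup generated by the elements of order prime to $p$. It is normal, and the quotient is a $p$-group. The next two results adapt the method of \cite[\S3]{aks}.

\begin{lem}\label{degree}
Let $L$ be a subgroup that contains $O^p(\Gamma)$ for no prime $p$. Then there is an equivariant map $\Psi:S\to S$ whose restriction $S^L\to S^L$ has degree zero.
\end{lem}

\begin{proof}
We first show, following Dress \cite{dress}, that the integers $|(\Gamma/K)^L|$, for proper subgroups $K$, have greatest common divisor $1$.

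Fix a prime $p$ and put $L_0=L$. As long as $p$ divides $[N_\Gamma(L_i):L_i]$, choose a subgroup $L_{i+1}$ in which $L_i$ is normal of index $p$. The process stops at a subgroup $K$ with $[N_\Gamma(K):K]$ prime to $p$. For any finite $\Gamma$-set $T$, the group $L_{i+1}/L_i$ acts on $T^{L_i}$ with fixed set $T^{L_{i+1}}$. Hence
\[
|(\Gamma/K)^L|\equiv|(\Gamma/K)^K|=[N_\Gamma(K):K]\not\equiv0\pmod p.
\]
Every element of $K$ of order prime to $p$ lies in $L$, so $K\ne\Gamma$.

Consequently there are proper subgroups $K_1,\dots,K_m$, with repetitions allowed, and signs $\eps_j=\pm1$ such that
\begin{equation}\label{marks}
1+\sum_j\eps_j|(\Gamma/K_j)^L|=0.
\end{equation}
Every nonzero multiple of $1_{K_j}-[\Gamma:K_j]\inv$ has stabilizer $K_j$. So we can choose points $w_j\in S$ with stabilizers $K_j$ that lie in distinct orbits. Choose $r\in(0,1)$ so small that the closed balls $B(w)\subset S$ of spherical radius $r$, for $w\in\bigcup_j\Gamma\cdot w_j$, are pairwise disjoint.

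For $w\in\Gamma\cdot w_j$ let $w^\perp$ be its real orthogonal complement. Let $\sigma_w:w^\perp\to w^\perp$ be the identity if $\eps_j=-1$, and the reflection taking $iw$ to $-iw$ if $\eps_j=1$. A point of $B(w)$ has the form $z=(\cos t)w+(\sin t)v$, where $0\le t\le r$ and $v\in w^\perp$ is a unit vector. Put
\[
\Psi(z)=\begin{cases}
-\cos(2\pi t/r)\,w+\sin(2\pi t/r)\,\sigma_w(v)&\text{if }t\le r/2,\\
\cos(2t-r)\,w+\sin(2t-r)\,v&\text{if }t\ge r/2,
\end{cases}
\]
and let $\Psi$ be the identity outside the balls. This map is continuous. It is equivariant because $\Gamma$ acts by complex-linear isometries.

Since the balls are disjoint, $S^L$ meets $B(w)$ only if $w\in S^L$, and in that case $iw\in S^L$ too. If we changed $\Psi$ by sending each inner ball $t\le r/2$ to its center, its restriction to $S^L$ would be homotopic to the identity. On an inner ball centered in $S^L$, the map $\Psi$ is the radial stretching onto $S^L$, which has degree one, followed by the orthogonal map given by $w\mapsto-w$ and $v\mapsto\sigma_w(v)$. This orthogonal map has determinant $\eps_j$ on $W(\Gamma)^L$. So the degree of $\Psi$ on $S^L$ is the left side of \eqref{marks}.
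\end{proof}

\begin{cor}\label{complex}
Let $X$ be a finite $\Gamma$-CW complex in which no stabilizer contains any $O^p(\Gamma)$. Then there is an equivariant map $X\to S$.
\end{cor}

\begin{proof}
We use induction on the cells. Suppose that $\Phi:X'\to S$ is equivariant, and that a cell $\Gamma/L\times D^n$ is attached to $X'$ along $\beta:\partial D^n\to(X')^L$. Take $\Psi$ from Lemma~\ref{degree}. Its restriction to $S^L$ is null-homotopic, so $\Psi\circ\Phi\circ\beta$ extends to a map $D^n\to S^L$. Hence $\Psi\circ\Phi$ extends equivariantly over the new cell. For $n=0$ we need only that $S^L$ is nonempty.
\end{proof}

\subsection{Functions that are constant on no orbit}

Let a profinite group $V$ act on a compact metrizable space $\Omega$. For $f:\Omega\to\C^n$ the function $y\mapsto\max_v\|f(v\cdot y)-f(y)\|$ is continuous. It follows that the maps that are constant on no orbit form an open set in the uniform norm.

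Call a point $y$ \emph{mixed} if the quotient of $V$ by the kernel of its action on $V\cdot y$ is not pro-$p$ for any $p$.

\begin{prop}\label{functions}
Suppose that each point of $\Omega$ that is not mixed has an infinite orbit and a finite-dimensional neighborhood. Then some $f\in C(\Omega)$ is constant on no orbit.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
Let $y$ be mixed. Its stabilizer $V_y$ is the intersection of the downward directed family of open subgroups $L\supset V_y$. So the group through which $V$ acts on $V\cdot y$ is the inverse limit of the finite groups through which it acts on the sets $V/L$. If all these groups had prime power order, directedness would make them $p$-groups for a single $p$. Hence we can fix $L$ for which the order is not a prime power.

Choose an $L$-invariant real $\chi\in C(\Omega)$ that is $1$ on $L\cdot y$ and $0$ on the rest of $V\cdot y$. The set
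\[
T_0=\{z:\chi(z)>\chi(v\cdot z)\text{ for all }v\in V\setminus L\}
\]
is an open $L$-invariant neighborhood of $y$, and $v\cdot T_0\cap T_0=\emptyset$ for $v\notin L$. So the invariant open set $T=V\cdot T_0$ maps equivariantly onto $V/L$. In particular, every point of $T$ is mixed, so the mixed points form an open set.
\end{step}

\begin{step}
Let $\Omega'$ be a compact invariant set of mixed points. Cover it by finitely many sets $T_i$ as in Step~1, with equivariant maps $T_i\to V/L_i$. An invariant partition of unity combines these into an equivariant map from $\Omega'$ to the join
\[
X=V/L_1*\dots*V/L_m.
\]
The group $V$ acts on $X$ through a finite group $\Gamma$. An element that preserves a simplex fixes it pointwise, so $X$ is a finite $\Gamma$-CW complex. If a stabilizer contained the normal subgroup $O^p(\Gamma)$, then $O^p(\Gamma)$ would act trivially on some $V/L_i$, contrary to the choice of $L_i$.

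Corollary~\ref{complex} therefore yields an equivariant map $\Phi:\Omega'\to S$. Put $f(y)=\Phi(y)(e)$. If $v\in V$ has image $\gamma\in\Gamma$, then $f(v\inv\cdot y)=\Phi(y)(\gamma)$. Since $\Phi(y)$ is nonzero and has sum zero, $f$ is not constant on $V\cdot y$.
\end{step}

\begin{step}
Each point that is not mixed has a compact neighborhood $D$ for which there are $k>\dim D$ and $v_1,\dots,v_k\in V$ with $D,v_1\cdot D,\dots,v_k\cdot D$ pairwise disjoint. Let $\mathcal O_D$ be the open set of those $f\in C(\Omega)$ for which the map
\[
D\to\C^k,\qquad y\mapsto\bigl(f(v_i\cdot y)-f(y)\bigr)_{i=1}^k
\]
omits $0$. Because $\dim D<2k$, every map $D\to\C^k$ is a uniform limit of maps that omit $0$ \cite[Theorem~VI.1]{hw}. Any small perturbation of the displayed map comes from a small perturbation of $f$: leave $f$ unchanged on $D$, alter it on the sets $v_i\cdot D$, and use Tietze's theorem. So $\mathcal O_D$ is dense.

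The points that are not mixed form a compact set. Cover it by the interiors of finitely many such sets $D_j$, and let $\Omega'$ be the complement of $\bigcup_jV\cdot\operatorname{int}D_j$. By Step~2, the functions in $C(\Omega)$ that are constant on no orbit in $\Omega'$ form a nonempty open set. This set meets $\bigcap_j\mathcal O_{D_j}$, and any function in the intersection is as required.\qedhere
\end{step}
\end{proof}

\subsection{A Borsuk--Ulam theorem for pro-$p$ groups}

Let $\Gamma$ be a finite group, $X$ a finite $\Gamma$-CW complex, and $W$ a finite-dimensional orthogonal representation. In this subsection $S^W$ denotes the one-point compactification of $W$, and $X_+$ denotes $X$ with a disjoint base point. Consider the equivariant stable cohomotopy group
\[
\omega_\Gamma^W(X)=\varinjlim_T\,[S^T\wedge X_+,S^T\wedge S^W]^\Gamma,
\]
where $T$ runs through the multiples of the regular representation.

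The \emph{Euler class} $e(W)\in\omega_\Gamma^W(X)$ is the class of the map that sends $X$ to $0\in W$. It is natural in $X$. It vanishes if there is an equivariant map $\Phi:X\to W\setminus\{0\}$, since $t\Phi$, for $0\le t\le\infty$, is then a null-homotopy.

Let $J_r(\Gamma)$ be the join of $r+1$ copies of $\Gamma$. It is a finite free $\Gamma$-CW complex, and $\bigcup_rJ_r(\Gamma)=E\Gamma$. We need Carlsson's theorem \cite{carlsson}, in the form graded by representations given in \cite{ahjm}; see also \cite[Chapter~XX]{may}. It says that \emph{if $\Gamma$ is a $p$-group, then the projections induce an isomorphism}
\begin{equation}\label{segal}
\varprojlim_m\,\omega_\Gamma^W(X)/p^m\longrightarrow\varprojlim_{m,r}\,\omega_\Gamma^W(X\times J_r(\Gamma))/p^m.
\end{equation}
Only its injectivity will be used.

\begin{thm}\label{borsuk}
Let $U$ be a second countable pro-$p$ group, and let $n\ge1$. There is a nonempty compact metrizable free $U$-space $Y$ such that every map $Y\to\C^n$ is constant on some orbit.
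\end{thm}

By Proposition~\ref{functions}, a profinite group that is not pro-$p$ for any $p$ has no such space, even for $n=1$.

\begin{proof}
Choose open normal subgroups $U=U_0\supset U_1\supset\cdots$ with trivial intersection. Put $\Gamma_k=U/U_k$ and $W_k=W(\Gamma_k)^n$. Call an element of an abelian group \emph{essential} if, for some $m$, it is not divisible by $p^m$. We construct finite $\Gamma_k$-CW complexes
\[
X_k=J_{r_1}(\Gamma_1)\times\dots\times J_{r_k}(\Gamma_k)
\]
such that $e(W_k)\in\omega_{\Gamma_k}^{W_k}(X_k)$ is essential. For $k=0$ the space is a point and $W_0=0$, so the Euler class is $1\in\Z$.

Suppose that $X_k$ has been constructed. Regard it as a $\Gamma_{k+1}$-complex on which $N=U_k/U_{k+1}$ acts trivially. We have $W_{k+1}^N\cong W_k$. So restriction of maps to $N$-fixed points is a homomorphism
\[
\omega_{\Gamma_{k+1}}^{W_{k+1}}(X_k)\to\omega_{\Gamma_k}^{W_k}(X_k),
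\]
and it takes $e(W_{k+1})$ to $e(W_k)$. Hence $e(W_{k+1})$ is essential on $X_k$. By the injectivity of \eqref{segal}, it remains essential on $X_k\times J_r(\Gamma_{k+1})$ for some $r$. We take this space for $X_{k+1}$.

Let $Y=\prod_{k\ge1}J_{r_k}(\Gamma_k)$, with the diagonal action. Every stabilizer lies in each $U_k$, so the action is free.

Suppose that $f:Y\to\C^n$ is constant on no orbit. This is an open condition, and the maps that depend on finitely many coordinates are dense. So we may assume that $f$ comes from a map $f_k:X_k\to\C^n$, which is then constant on no $\Gamma_k$-orbit. The formula
\[
\Phi(x)(\gamma)=f_k(\gamma\inv\cdot x)-\frac1{|\Gamma_k|}\sum_{\eta\in\Gamma_k}f_k(\eta\cdot x)
\]
defines an equivariant map $X_k\to W_k\setminus\{0\}$. Thus $e(W_k)=0$ on $X_k$, a contradiction.
\end{proof}

\end{document}
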